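\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Flexibility of irreducible homogeneous vector bundles}
\author{Claude}
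\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $E$ be an irreducible homogeneous vector bundle on $X=G/P$, with $G$ simple. We show that $E$ has a nontrivial deformation if and only if $H^1(X,\End E)$ contains a highest weight vector satisfying certain Serre relations. We solve these relations on every $X$ other than some adjoint and coadjoint varieties. We also determine exactly which $X$ carry an irreducible bundle that is rigid but not infinitesimally rigid. The projectivizations of such bundles are rational manifolds with the same property.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex Lie group and $P$ a parabolic subgroup. An irreducible representation $V$ of $P$ determines a vector bundle $E=G\times^PV$ on $X=G/P$. These bundles are stable \cite{Ram,Um}, so each defines a point of a moduli space. Is that point isolated? When it is, we call $E$ \emph{rigid}; otherwise $E$ is \emph{flexible}.

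Bott's theorem computes the tangent space $H^1(X,\End E)$. If this space vanishes, then $E$ is \emph{infinitesimally rigid}, and hence rigid. This does not answer the question, because $H^2(X,\End E)$ is often nonzero and first order deformations can be obstructed.

We give a necessary and sufficient condition for flexibility, valid for every $X$ and $V$. The tangent space is zero unless $P$ is the maximal parabolic attached to a simple root $\alpha$. In that case a highest weight vector of $H^1(X,\End E)$ is encoded by one endomorphism $A$ of $V$. \emph{The bundle is flexible if and only if some such $A$, put in place of the Chevalley generator $f_\alpha$, satisfies certain Serre relations of $G$.}

On a cominuscule variety these relations have a solution whenever the tangent space is nonzero. On some other varieties they can fail, and then $E$ is a nonreduced isolated point of its moduli space. For instance, a bundle of rank six on the orthogonal Grassmannian $\mathrm{OG}(2,7)$ gives an isolated point of length nine.

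\subsection{History}
Deformations of homogeneous bundles were studied by Griffiths \cite{Gr}, using the work of Bott \cite{Bott}. Many irreducible bundles are known to be rigid because they are exceptional; see Kapranov \cite{Kap}, Manivel \cite{Man}, and Kuznetsov and Polishchuk \cite{KP}. Known flexible examples include the null correlation bundles, the Cayley bundles \cite{Ott}, and the tangent bundles of Grassmannians other than projective spaces \cite{GLS}. Nagatomo \cite{Nag} constructed moduli of particular instanton bundles on adjoint varieties. Ottaviani and Rubei \cite{OR} described the families that remain homogeneous, on Hermitian symmetric spaces of type $ADE$. For equivariant bundles that are merely indecomposable, the rigidity question is posed on $\bP^n$ in \cite[Problem E]{EVB}. We know of no earlier criterion that covers the irreducible bundles on all $G/P$.

The technique of integrating an extremal weight vector of a Lie algebra cohomology group was used by Robles \cite{Rob} for Schubert varieties, and by Kruglikov and The \cite{KT} for parabolic geometries. In the present setting such a vector may itself be obstructed.

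Morrow and Kodaira \cite{MK} asked for a compact complex manifold that is rigid but not infinitesimally rigid. The first examples, due to Bauer and Pignatelli \cite{BP}, are built from surfaces of general type. The examples obtained here are rational.

\subsection{Contents}
The criterion is Theorem \ref{T:main}, the main result. In Section \ref{S:lists} we use it to list the rigid bundles. The list is explicit except on the adjoint and coadjoint varieties of class (IV) below. There the criterion decides any given bundle by a finite system of quadrics, but we solve that system only for the weights in Theorem \ref{T:IV}. This is enough to determine the varieties on which the two notions of rigidity differ (Corollary \ref{C:fat}). Section \ref{S:review} collects background, Section \ref{S:flex} proves the criterion, and the appendix contains the case-by-case computations.

\section{Rigid bundles on the various $G/P$}\label{S:lists}

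We number simple roots as in Bourbaki, and write $(G,\alpha)$ for the quotient of $G$ by the maximal parabolic attached to $\alpha$. Let $L\subset P$ be the Levi subgroup, and let $E_\lambda$ be the bundle whose fibre $V_\lambda$ has highest weight $\lambda$. The \emph{labels} of $\lambda$ are the integers $\pair\lambda\beta\ge0$, for $\beta$ a simple root of $L$. Twisting by a line bundle does not affect deformations, so we assume that $\lambda$ vanishes on the other simple coroots.

Four classes of varieties play a role:
\begin{itemize}
\item[(I)] the cominuscule varieties;
\item[(II)] $(B_n,\alpha_n)$ and $(C_n,\alpha_1)$ for $n\ge2$, $(G_2,\alpha_1)$ and $(G_2,\alpha_2)$;
\item[(III)] the orthogonal Grassmannians $(B_n,\alpha_k)$, $3\le k\le n-1$;
\item[(IV)] $(B_n,\alpha_2)$ and $(C_n,\alpha_2)$ for $n\ge3$, $(D_n,\alpha_2)$ for $n\ge4$, $(E_6,\alpha_2)$, $(E_7,\alpha_1)$, $(E_8,\alpha_8)$, $(F_4,\alpha_1)$ and $(F_4,\alpha_4)$.
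\end{itemize}
Theorems \ref{T:most}--\ref{T:IV} are proved in the appendix.

\begin{theorem}\label{T:most}
If $X$ is in none of these classes, then every $E_\lambda$ is infinitesimally rigid.
\end{theorem}

\subsection{Cominuscule varieties}
\begin{theorem}\label{T:I}
On a cominuscule variety, $E_\lambda$ is rigid if and only if it is infinitesimally rigid. This happens exactly when $\lambda=0$ or, up to a diagram automorphism, one of the following holds:
\begin{enumerate}
\item $X$ is $\bP^n=(A_n,\alpha_1)$ or the Lagrangian Grassmannian $(C_n,\alpha_n)$, and $\lambda$ is fundamental;
\item $X$ is the Grassmannian $(A_n,\alpha_k)$, $2\le k\le n-1$, and all labels on one side of $\alpha_k$ vanish;
\item $X$ is the quadric $(B_n,\alpha_1)$, $n\ge3$, and $\lambda=\omega_n$;
\item $X$ is the quadric $(D_n,\alpha_1)$, $n\ge4$, and $\lambda$ is a multiple of $\omega_{n-1}$ or $\omega_n$;
\item $X$ is the spinor variety $(D_n,\alpha_n)$, $n\ge4$, and $\lambda$ is a multiple of $\omega_1$ or $\omega_{n-1}$;
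\item $X$ is the Cayley plane $(E_6,\alpha_1)$, and $\lambda$ is a multiple of $\omega_6$.
\end{enumerate}
In particular, on the Freudenthal variety $(E_7,\alpha_7)$ every irreducible bundle of rank greater than one is flexible.
\end{theorem}

\subsection{The varieties of class (II)}
\begin{theorem}\label{T:II}
On $(G_2,\alpha_2)$, the bundle $E_\lambda$ is rigid if and only if its rank is at most two. On the other varieties of class \emph{(II)}, it is rigid if and only if $\lambda=0$. All these rigid bundles are infinitesimally rigid.
\end{theorem}

\subsection{Odd orthogonal Grassmannians}
Write $\lambda=\lambda'+\lambda''$, where $\lambda'$ involves $\omega_1,\dots,\omega_{k-1}$ and $\lambda''$ involves $\omega_{k+1},\dots,\omega_n$.

\begin{theorem}\label{T:III}
Let $X=(B_n,\alpha_k)$ with $3\le k\le n-1$. Then $H^1(X,\End E_\lambda)\ne0$ if and only if $\lambda'\ne0$ and the label at $\alpha_n$ is positive. Such a bundle is flexible if and only if either
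\begin{enumerate}
\item $\lambda'$ is fundamental, or
\item $\lambda'=\omega_i+\omega_j$ with $i\ne j$, and $\lambda''=\omega_n$.
\end{enumerate}
\end{theorem}

\subsection{Adjoint and coadjoint varieties}
\begin{theorem}\label{T:IV}
Let $X=(G,\alpha)$ be of class \emph{(IV)}.
\begin{enumerate}
\item Suppose that $G\ne F_4$, and that every nonzero label is at least $2$ (at least $4$ in type $B$). Then $E_\lambda$ is rigid. If moreover no label vanishes, then $E_\lambda$ is not infinitesimally rigid.
\item Suppose that $G=F_4$, and let $\beta$ be the simple root adjacent to $\alpha$. Then $E_{2\omega_\beta}$ is rigid but not infinitesimally rigid.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:fat}
The variety $X$ carries an irreducible homogeneous bundle that is rigid but not infinitesimally rigid if and only if $X$ is of class \emph{(III)} or \emph{(IV)}. For each such bundle $E$, the rational manifold $Y=\bP(E)$ is rigid, and $H^1(Y,T_Y)\neq0$.
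\end{corollary}

\begin{proof}
The first assertion follows from the theorems above. For these $X$ we have $H^0(X,T_X)=\mathfrak g$ and $H^i(X,T_X)=0$ for $i>0$ \cite{Dem}. Every vector field on $X$ lifts to $Y$, since $E$ is homogeneous. The relative tangent sequence therefore gives $H^i(X,\End E)\simeq H^i(Y,T_Y)$ for $i\ge1$. Thus projectivization induces isomorphisms of tangent and obstruction spaces, and identifies the Kuranishi spaces of $E$ and $Y$.
\end{proof}

\section{Review}\label{S:review}

\subsection{Notation and background}
We take $P$ to contain the negative Borel subgroup, so its nilradical $\fu$ is spanned by negative root vectors. For a positive root $\gamma$, let $e_\gamma$ and $f_\gamma$ be root vectors of weights $\gamma$ and $-\gamma$. Let $\fl$ be the semisimple part of the Lie algebra of $L$, and $\fn\subset\fl$ the span of its positive root vectors. Irreducible modules are denoted $\Gamma_\nu$ for $G$ and $V_\mu$ for $L$. We put $w\cdot\nu=w(\nu+\rho)-\rho$, and write $Z_\alpha(\nu)$ for the coefficient of the simple root $\alpha$ in $\nu$. Throughout, $V=V_\lambda$ and $E=E_\lambda$.

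The germ of the moduli space at $E$ is the zero scheme of the Kuranishi map
\begin{equation}\label{E:kur}
 H^1(X,\End E)\to H^2(X,\End E),\qquad
 \eta\mapsto\tfrac12[\eta,\eta]+O(|\eta|^3).
\end{equation}
Deformations are represented by solutions of $\bar\partial\eta+\frac12[\eta,\eta]=0$ in the Dolbeault complex of $\End E$; see \cite[Chapter VII]{Kob}.

\subsection{Lie algebra cohomology}
Let $N$ be an $L$-module, with $\fu$ acting trivially. The forms in the Dolbeault complex of $G\times^PN$ that are finite under a maximal compact subgroup of $G$ make up the complex
\[
 \bigl(\bC[G]\otimes\textstyle\bigwedge^\bullet\fu^*\otimes N\bigr)^L .
\]
Its differential is that of Lie algebra cohomology, and it computes $H^\bullet(X,G\times^PN)$, compatibly with products \cite{Bott}. Here $P$ acts on $\bC[G]$ by right translation and $G$ by left translation. Let $R_\nu\subset\bC[G]$ be the space of highest weight vectors of weight $\nu$ for left translation. Then $R_\nu\simeq\Gamma_\nu^*$ under right translation, and $R_\nu R_{\nu'}\subset R_{\nu+\nu'}$.

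Kostant's theorem \cite{Kos} states that
\begin{equation}\label{E:kos}
 H^q(\fu,R_\nu)=\bigoplus_w V_{w\cdot\nu}^*,
\end{equation}
summed over the Weyl group elements $w$ of length $q$ for which $w\cdot\nu$ is $L$-dominant. The lowest weight vector of a summand is represented by
\begin{equation}\label{E:rep}
 v_{-w\nu}\otimes\bigwedge_{\gamma>0,\ w^{-1}\gamma<0}f_\gamma^*,
\end{equation}
where $v_{-w\nu}\in R_\nu$ has weight $-w\nu$. So the highest weight vectors of weight $\nu$ in $H^q(X,G\times^PN)$ are parametrized by $\bigoplus_w\Hom_L(V_{w\cdot\nu},N)$.

\begin{definition}
Let $X=(G,\alpha)$. A dominant weight $\nu$ in the root lattice is \emph{admissible} if
\begin{equation}\label{E:adm}
 Z_\alpha(\nu)=\pair\nu\alpha+1 .
\end{equation}
We then write $\mu=s_\alpha\cdot\nu=\nu-Z_\alpha(\nu)\alpha$.
\end{definition}

\begin{lemma}\label{L:H1}
If $P$ is not maximal, then $H^1(X,\End E)=0$. If $X=(G,\alpha)$, then
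\[
 H^1(X,\End E)=\bigoplus_{\nu\ \mathrm{admissible}}\Gamma_\nu\otimes\Hom_L(V_\mu,\End V).
\]
\end{lemma}

\begin{proof}
By \eqref{E:kos}, the contributions come from constituents $V_{s_\alpha\cdot\nu}$ of $\End V$, with $\alpha$ a simple root not in $L$. All weights of $\End V$ lie in the root lattice of $L$. Hence $\nu$ is in the root lattice and satisfies \eqref{E:adm}; in particular $\nu\neq0$. Also $Z_\gamma(\nu)=0$ for every other simple root $\gamma$ not in $L$. Since $G$ is simple, all coefficients of a nonzero dominant weight are positive, so there is no such $\gamma$.
\end{proof}

\subsection{Highest weight vectors in $\End V$}
The formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV} reads
\begin{equation}\label{E:prv}
 \dim\Hom_\fl(V_\gamma,\End V_\lambda)
 =\dim\{v\in V_\gamma[0] : e_\beta^{\pair\lambda\beta+1}v=0\text{ for all simple }\beta\},
\end{equation}
where $V_\gamma[0]$ is the zero weight space. Let $M\subset L$ be the Levi subgroup whose simple roots are those with label zero. By \eqref{E:prv}, every constituent of $\End V$ has a nonzero $M$-fixed vector.

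\begin{lemma}\label{L:mono}
If $A\in U(\fn)$ acts nontrivially on $V_\lambda$, then it acts nontrivially on $V_{\lambda+\kappa}$ for every dominant weight $\kappa$ of $\fl$.
\end{lemma}

\begin{proof}
The tensor product of the lowest weight vectors generates $V_{\lambda+\kappa}\subset V_\lambda\otimes V_\kappa$ under $\fn$. Projecting $V_\kappa$ to its lowest weight line gives a surjection $V_{\lambda+\kappa}\to V_\lambda$ of $\fn$-modules.
\end{proof}

\begin{lemma}\label{L:domain}
Let $A,A'\in\End V$ be nonzero highest weight vectors whose weights have sum $\gamma$. Suppose that $(\pair\lambda\beta+1)\beta$ is not a weight of $V_\gamma$ for any simple root $\beta$ with nonzero label. Then $AA'\ne0$.
\end{lemma}

\begin{proof}
Realize $V$ as the space of sections of an ample line bundle on the flag variety $Y$ of $L$ with Levi subgroup $M$. The ring $D$ of global differential operators on this line bundle is a domain. It maps onto $\End V$, because $U(\fl)$ does. Its associated graded ring embeds in $H^0(Y,\Sym T_Y)$. The higher cohomology of $\Sym T_Y$ vanishes (see \cite{BB}), so $H^0(Y,\Sym T_Y)\simeq\bC[L/M]$ as an $L$-module. Thus $V_\gamma$ has multiplicity at most $\dim V_\gamma^M$ in $D$.

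By the hypothesis and \eqref{E:prv}, its multiplicity in $\End V$ equals $\dim V_\gamma^M$. Hence $D\to\End V$ is injective on the $V_\gamma$-isotypic component. Lift $A$ and $A'$ to highest weight vectors of $D$. Their product is a nonzero element of that component.
\end{proof}

\section{Flexibility}\label{S:flex}

By Lemma \ref{L:H1} we may assume that $X=(G,\alpha)$. For a simple root $\beta\ne\alpha$ put $m_\beta=-\pair\beta\alpha$, and regard $f_\beta$ as an operator on $V$.

\begin{definition}
A \emph{Serre pair} $(\nu,A)$ consists of an admissible weight $\nu$ and a nonzero highest weight vector $A\in\End V$ of weight $\mu=s_\alpha\cdot\nu$, such that
\begin{equation}\label{E:serre}
 (\ad A)^{m_\beta+1}(f_\beta)=0
 \quad\text{for every simple root }\beta\neq\alpha\text{ with }\pair\nu\beta=0 .
\end{equation}
\end{definition}

Only the roots $\beta$ adjacent to $\alpha$ impose a condition. For the others, $\pair\nu\beta=0$ implies $\pair\mu\beta=0$, so $f_\beta$ commutes with $A$.

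\begin{theorem}\label{T:main}
Let $E$ be an irreducible homogeneous bundle on $X=(G,\alpha)$, with fibre $V$. The following are equivalent:
\begin{enumerate}
\item $E$ is flexible;
\item there is a nonzero $\eta\in H^1(X,\End E)$ with $[\eta,\eta]=0$;
\item $V$ admits a Serre pair.
\end{enumerate}
\end{theorem}

\begin{remark}
Admissible weights are nonzero, so $H^1(X,\End E)^G=0$. Thus $E$ is an isolated fixed point of $G$ in the moduli space, and the other bundles near a flexible $E$ are not $G$-homogeneous.
\end{remark}

\begin{example}
Let $X=(B_3,\alpha_2)=\mathrm{OG}(2,7)$ and $\lambda=2\omega_1+\omega_3$. Then $\fl=\fsl_2\times\fsl_2$ and $V=\Sym^2\bC^2\otimes\bC^2$. Applying \eqref{E:kos} to the six constituents of $\End V$ gives
\[
 H^1(X,\End E)=\Gamma_{\omega_1}=\bC^7,\qquad H^2(X,\End E)=\Gamma_{2\omega_1}.
\]
Up to scale the only candidate is $A=e\otimes e$, and $(\ad A)^2(1\otimes f)=-2e^2\otimes e\neq0$. So $E$ is rigid, and the quadratic term of \eqref{E:kur} is nonzero. By equivariance its components span the harmonic quadrics. These generate all cubics, so the local ring of the moduli space is
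\[
 \bC[x_1,\dots,x_7]/(x_ix_j,\ x_i^2-x_j^2 : i\ne j),
\]
of length nine. This is also the local ring of the Kuranishi space of the $12$-dimensional rational manifold $\bP(E)$.
\end{example}

\subsection{Outline of the proof of Theorem \ref{T:main}}
If $E$ is flexible, the zero locus of \eqref{E:kur} contains a nonconstant analytic arc through the origin. The leading coefficient of the arc satisfies (b). For (b)$\Rightarrow$(c), we replace $\eta$ by a highest weight vector and find the Serre relations among the components of $[\eta,\eta]$. For (c)$\Rightarrow$(a), we place the class inside a smaller differential graded Lie algebra in which every obstruction group vanishes.

\subsection{Proof that (b) implies (c)}
The cone $\{[\eta,\eta]=0\}$ is closed, nonzero and $G$-stable. By the Borel fixed point theorem it contains a highest weight vector $\eta$, of weight $\nu$ say. Let $\varphi:V_\mu\to\End V$ be the corresponding map. Choose a weight basis $v_0,v_1,\dots$ of $V_\mu$ with $v_0$ highest, and let $c_0,c_1,\dots$ be the dual basis of $H^1(\fu,R_\nu)=V_\mu^*$. Put $A=\varphi(v_0)$. Then
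\begin{equation}\label{E:br}
 [\eta,\eta]=\sum_{i,j}(c_i\cup c_j)\otimes[\varphi(v_i),\varphi(v_j)]
 \ \in\ H^2(\fu,R_{2\nu})\otimes\End V .
\end{equation}

Suppose that $m_\beta=1$ and $\pair\nu\beta=0$. Since $\pair\mu\beta>0$, the weight space $V_\mu[\mu-\beta]$ is the line spanned by $f_\beta v_0$. Take $v_1=f_\beta v_0$, so that $c_1$ is a nonzero multiple of $e_\beta c_0$. The part of \eqref{E:br} whose second factor has weight $2\mu-\beta$ is
\[
 2\,(c_0\cup c_1)\otimes[A,[f_\beta,A]] .
\]
By \eqref{E:rep}, $c_0$ is represented by $v\otimes f_\alpha^*$, with $v\in R_\nu$ of weight $-s_\alpha\nu$. Then $e_\beta c_0$ is represented by $e_\beta v\otimes f_\alpha^*+z\,v\otimes f_{\alpha+\beta}^*$ for a constant $z\ne0$. Their product is
\[
 z\,v^2\otimes f_\alpha^*\wedge f_{\alpha+\beta}^* .
\]
As $s_\beta\nu=\nu$, this is the cocycle \eqref{E:rep} for $w=s_\alpha s_\beta$ and the weight $2\nu$. Therefore $c_0\cup c_1\neq0$, and so $(\ad A)^2f_\beta=0$.

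This proves (c) unless $\alpha$ is a short root adjacent to a long one. By Lemma \ref{L:list}, admissible weights then exist only on $(B_n,\alpha_n)$, $(G_2,\alpha_1)$ and $(C_3,\alpha_2)$; here we identify $C_2$ with $B_2$. In the first two cases (b) forces $\lambda\neq0$, and Section \ref{S:II} exhibits a Serre pair for every such $\lambda$. In the last case $\fl=\fsl_2\times\fsl_2$ and $\mu$ has labels $(2,2)$, so $A$ is a multiple of $e\otimes e$. The one remaining relation is $(\ad A)^3(1\otimes f)=0$, and it holds because $(\ad e)^3f=0$. \qed

\subsection{Proof that (c) implies (a)}
Let $(\nu,A)$ be a Serre pair. Let $\fa_1\simeq V_\mu$ be the $L$-submodule of $\End V$ generated by $A$, and let $\fa_k$ be the span of the Lie monomials of length $k$ in elements of $\fa_1$. Set
\[
 C_k^\bullet=\bigl(R_{k\nu}\otimes\textstyle\bigwedge^\bullet\fu^*\otimes\fa_k\bigr)^L .
\]
These are subcomplexes of the Dolbeault complex of $\End E$, and $[C_j^\bullet,C_k^\bullet]\subset C_{j+k}^\bullet$.

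\smallskip
\noindent\emph{Claim.} $H^2(C_k^\bullet)=0$ for all $k\ge2$.
\smallskip

Assume the claim. Choose a cocycle $\eta_1\in C_1^1$ representing the isomorphism $V_\mu\to\fa_1$. Its class in $H^1(X,\End E)$ is nonzero. We solve
\[
 \bar\partial\eta_k=-\tfrac12\sum_{i+j=k}[\eta_i,\eta_j],\qquad \eta_k\in C_k^1,
\]
by induction on $k\ge2$. The right side lies in $C_k^2$, and it is closed by the earlier equations and the Jacobi identity. By the claim it is exact in $C_k^\bullet$. The series $\sum t^k\eta_k$ defines a deformation of $E$ over $\bC[[t]]$ with nonzero Kodaira--Spencer class. Hence the completed local ring of the moduli space maps onto $\bC[[t]]$, and $E$ is not an isolated point.

\begin{proof}[Proof of claim]
By \eqref{E:kos}, we must show that $\fa_k$ has no highest weight vector of weight $s_\alpha s_\beta\cdot k\nu$ with $\beta\ne\alpha$. Put $a=\pair\nu\alpha$, $b=\pair\nu\beta$ and $m=m_\beta$. Then
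\[
 s_\alpha s_\beta\cdot k\nu=k\nu-(kb+1)\beta-\bigl(ka+m(kb+1)+1\bigr)\alpha .
\]
If this is a weight of $\End V$, its $\alpha$-coefficient vanishes. Since $Z_\alpha(\nu)=a+1$, this says
\[
 k-1=m(kb+1).
\]
For $k\ge2$ it follows that $b=0$ and $k=m+1$, and the weight is then $k\mu-\beta$. A Lie monomial of this weight in $k$ weight vectors of $\fa_1$ has, up to scale, $k-1$ entries equal to $A$ and one equal to $[f_\beta,A]$. It is therefore a multiple of $(\ad A)^{m+1}f_\beta$, which vanishes by \eqref{E:serre}.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\appendix
\section{Solving the Serre relations}

Coordinates of weights refer to the standard basis $\varepsilon_i$. We write $\theta$ for the highest root of $G$, and $\vartheta$ for that of a simple factor of $\fl$.

\subsection{Admissible weights}
Theorem \ref{T:most} follows from Lemma \ref{L:H1} and the next lemma.

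\begin{lemma}\label{L:list}
For $\alpha$ not cominuscule, the complete list of admissible weights is as follows.
\begin{enumerate}
\item On $(B_n,\alpha_n)$ and $(C_n,\alpha_1)$: a set of weights containing the highest short root.
\item On $(G_2,\alpha_1)$: $\omega_1$. On $(G_2,\alpha_2)$: $\omega_1$ and $\omega_2$.
\item In class \emph{(III)}: $\omega_1$.
\item In class \emph{(IV)}: $\omega_\alpha$, and in addition $\omega_1$ on $(B_n,\alpha_2)$ and $\omega_4$ on $(F_4,\alpha_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{E:adm}. The other classical cases have $\alpha=\alpha_k$, with $2\le k\le n-1$ in types $B,C$ and $2\le k\le n-2$ in type $D$. There \eqref{E:adm} reads
\[
 \nu_1+\dots+\nu_{k-1}+\nu_{k+1}=1,
\]
and the terms are nonnegative integers. So $\nu=\varepsilon_1$, which is in the root lattice only in type $B$, or else $k=2$ and $\nu=\varepsilon_1+\varepsilon_2$.

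In the exceptional types put $z_j=Z_\alpha(\omega_j)-\pair{\omega_j}\alpha$. The inverse Cartan matrices show that $z_j\ge1$ for all $j$. Equality holds exactly for the weights listed, for $\omega_1,\omega_6$ on $(E_6,\alpha_2)$, and for $\omega_7$ on $(E_7,\alpha_1)$. The last three are not in the root lattice.
\end{proof}

\subsection{Cominuscule varieties}
We prove Theorem \ref{T:I}, beginning with the vanishing of $H^1$ for the listed weights. The case $\lambda=0$ is clear.

In (a) and (c), all coordinates of the weights of $\End V$ lie in $\{0,\pm1\}$. On projective space and the odd quadric, \eqref{E:adm} says $\nu_2=1$, so $\mu_2=\nu_1+1\ge2$. On the Lagrangian Grassmannian $\mu_n=-\nu_n-2\le-2$. Thus $V_\mu$ does not occur in $\End V$.

For the other cases, note that $\pair\mu\beta>0$ for every $\beta$ adjacent to $\alpha$. It suffices to find such a $\beta$ at which every constituent of $\End V$ has label zero. In (b), take $\beta$ on the side where the labels vanish. In (e), the constituents are $(j,0,\dots,0,-j)$, and $\beta=\alpha_{n-2}$. In (d) and (f), the constituents have $M$-fixed vectors, so they are spherical for $(\fso_{2n-2},\mathfrak{gl}_{n-1})$ and $(\fso_{10},\fso_2\times\fso_8)$ respectively. By the Cartan--Helgason theorem \cite[Chapter V]{Hel}, their first two coordinates agree in (d), and their last three coordinates vanish in (f). Since $\beta$ is the vector node in (d) and a half-spin node in (f), the label is zero.

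For every unlisted $\lambda$ we now give a Serre pair. We take $\nu=\theta$, except on $\bP^n$. In each case $A$ is the image of a central element of $U(\fn)$. Whenever $\beta$ is adjacent to $\alpha$ and $\pair\nu\beta=0$, this element is a polynomial in root vectors other than $e_\beta$. Then $[f_\beta,A]$ comes from $U(\fn)$ and so commutes with $A$, which is \eqref{E:serre}. It remains to check that $A\neq0$ on $V$. By Lemma \ref{L:mono} it suffices to do so for the minimal unlisted weights.

\subsubsection*{Projective spaces and Lagrangian Grassmannians}
On $\bP^n$, $n\geq 2$, take $\nu=(1,1,0,\dots,0,-2)$. In both cases $\mu=2\vartheta$, and we take $A=e_\vartheta^2$. It is nonzero exactly when $\pair\lambda\vartheta\ge2$.

\subsubsection*{Grassmannians}
Here $\mu=\vartheta'+\vartheta''$, with one highest root from each factor of $\fl$. Take $A=e_{\vartheta'}e_{\vartheta''}$. It is nonzero when both factors act nontrivially.

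\subsubsection*{Quadrics}
Here $\fl=\fso_r$ with $r\ge5$, and \eqref{E:serre} imposes no condition. Let $u_\pm\in\bC^r$ be highest and lowest weight vectors with $(u_+,u_-)=1$, and let $u_1,\dots,u_{r-2}$ be an orthonormal basis of their orthogonal complement. Define commuting elements $X_i\in\fn$ by $u_-\mapsto u_i\mapsto-u_+$, with the other basis vectors sent to zero. Take $A=\sum X_i^2$. For $\xi\in\bigwedge^{k-1}\langle u_1,\dots,u_{r-2}\rangle$,
\[
 A(u_-\wedge\xi)=(2k-r)\,u_+\wedge\xi .
\]
So $A\ne0$ on $\bigwedge^k\bC^r$ for $1\le k<r/2$. These are the minimal unlisted modules.

\subsubsection*{Spinor varieties}
Here $\fl=\fsl_n$. In terms of matrix units, take
\[
 A=e_{1,n-1}e_{2,n}-e_{1,n}e_{2,n-1}.
\]
On $\bigwedge^k\bC^n$, $2\le k\le n-2$, it sends $u_{n-1}\wedge u_n\wedge\xi$ to $2u_1\wedge u_2\wedge\xi$ for $\xi\in\bigwedge^{k-2}\langle u_3,\dots,u_{n-2}\rangle$. On the adjoint module it sends $e_{n,1}$ to $-e_{2,n-1}$.

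\subsubsection*{The Cayley plane}
Here $\fl=\fso_{10}$ and $\mu=(1,1,1,1,0)$. Let $u_{\pm i}$ be a hyperbolic weight basis of $\bC^{10}$, and put $x_{ij}=u_i\wedge u_j\in\fso_{10}$. Take the Pfaffian
\[
 A=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}.
\]
On each half-spin module it is a nonzero multiple of Clifford multiplication by $u_1u_2u_3u_4$. It sends $u_{-1}\wedge u_{-3}$ to $2u_2\wedge u_4$, so it is nonzero on $\bigwedge^2\bC^{10}$. Wedging with $u_5$ shows the same for $\bigwedge^3\bC^{10}$.

\subsubsection*{The Freudenthal variety}
Here $\fl=\mathfrak e_6$ and $\mu=\omega_1+\omega_6$. The eight positive roots that involve both $\alpha_1$ and $\alpha_6$ span an abelian subalgebra $\mathfrak m$. It commutes with $e_{\alpha_1}$ and $e_{\alpha_6}$, and is a vector representation of the $\fso_8$ on the other four nodes. Take $A$ to be the $\fso_8$-invariant in $\Sym^2\mathfrak m$. This is the element used above for quadrics, in the subalgebra $\fso_{10}$ generated by $\mathfrak m$ and its opposite.

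Suppose that $A=0$ on $V$. By the quadric case, the highest weight of every $\fso_{10}$-constituent of $V$ is a multiple of a half-spin weight. Each extremal weight $\xi$ of $V$ is extremal for one such constituent, so $(\xi,\varepsilon_1+\varepsilon_2)(\xi,\varepsilon_1-\varepsilon_2)=0$. The Weyl group of $E_6$ is transitive on pairs of orthogonal roots. Hence $(\lambda,\gamma)(\lambda,\delta)=0$ for every such pair. Taking $\gamma=\vartheta$ shows that $\lambda$ is a multiple of $\vartheta=\omega_2$. Taking $\gamma=\alpha_2$ and $\delta=\alpha_2+\alpha_3+2\alpha_4+\alpha_5$ then gives $\lambda=0$. \qed

\subsection{The varieties of class (II)}\label{S:II}
On $(B_n,\alpha_n)$, $(C_n,\alpha_1)$ and $(G_2,\alpha_1)$, take $\nu$ to be the highest short root. Then $\mu=\vartheta$, and $A=e_\vartheta$ is nonzero when $\lambda\ne0$. We have $(\ad e_\vartheta)^2f_\beta=0$ unless $\beta=\vartheta$. In that case $G$ has rank two, $m_\beta\ge2$ and $(\ad e_\vartheta)^3f_\beta=0$. So $(\nu,A)$ is a Serre pair.

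On $(G_2,\alpha_2)$ we have $V=\Sym^k\bC^2$. The weights $\nu=\omega_1,\omega_2$ give $V_\mu=\Sym^4\bC^2,\Sym^6\bC^2$. Neither occurs in $\End V$ if $k\le1$. If $k\ge2$, then $(\omega_1,e^2)$ is a Serre pair, since \eqref{E:serre} is empty. This proves Theorem \ref{T:II}. \qed

\subsection{Odd orthogonal Grassmannians}\label{S:III}
\begin{lemma}\label{L:gl}
Let $V'$ be an irreducible $\fsl_k$-module, $k\ge3$, and let $A$ range over the nonzero highest weight vectors of weight $\vartheta$ in $\End V'$.
\begin{enumerate}
\item Let $\beta$ be the first or last simple root. Then $(\ad A)^2f_\beta=0$ if and only if $A$ is a multiple of $e_\vartheta$.
\item Some $A$ satisfies $A^2=0$ if and only if the highest weight of $V'$ is $\omega_i$, or $\omega_i+\omega_j$ with $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $V'$ by a Young diagram, and put $F=\bC^k$. Let $c_0>\dots>c_s$ be the contents of the boxes that can be added in the first $k$ rows. Here $s$ is the number of nonzero labels, and $c_i-c_{i+1}\ge2$. The module $V'\otimes F$ has $s+1$ distinct summands, on which $\sum e_{ab}\otimes e_{ba}$ acts by the $c_i$. An invariant endomorphism $p=\sum p_{ab}\otimes e_{ba}$ of $V'\otimes F$ is determined by its eigenvalues $p_0,\dots,p_s$. Every $A$ has the form $p_{1k}$. This operator is zero exactly when the $p_i$ are all equal, and is a multiple of $e_\vartheta$ exactly when $p_i$ is an affine function of $c_i$.

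On $V'\otimes F\otimes F$, let $p$ act on the first two factors and let $\sigma$ exchange the last two. Then
\[
 \Psi=p\sigma p\sigma=\sum p_{ab}p_{cd}\otimes e_{ba}\otimes e_{dc}.
\]
Adding two boxes $i\ne j$ gives a two-dimensional multiplicity space. Put $d=c_i-c_j$. By Young's orthogonal form \cite{OV}, this space has an orthonormal basis in which $p=\mathrm{diag}(p_i,p_j)$ and $\sigma=2uu^t-1$, where
\[
 u_i^2=\frac{d-1}{2d},\qquad u_j^2=\frac{d+1}{2d}.
\]
With $u'=(u_j,-u_i)$ we find
\begin{align}
 (u',\Psi u)&=-u_iu_j(p_i-p_j)^2/d,\label{E:off}\\
 (u,\Psi u)&=u_i^2p_i^2+u_j^2p_j^2-2u_i^2u_j^2(p_i-p_j)^2.\label{E:diag}
\end{align}

(a) By the diagram automorphism we may take $\beta$ to be the last root. The module $\Hom(\Sym^2F,\bigwedge^2F)$ is the sum of the image of $\End F\otimes1$ and one further irreducible summand. An extremal coefficient of $\Psi$ in that summand is $[p_{1k},p_{1,k-1}]=\pm(\ad A)^2f_\beta$. So the relation holds if and only if $\Psi$ induces the same map $V'\otimes\Sym^2F\to V'\otimes\bigwedge^2F$ as some invariant endomorphism $q$ of $V'\otimes F$. By \eqref{E:off}, this means
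\[
 (p_i-p_j)^2/(c_i-c_j)=q_j-q_i\qquad(i\ne j).
\]
Such $q_i$ exist if and only if the left side is additive on triples $i<j<l$. For $a,b>0$, the equation $x^2/a+y^2/b=(x+y)^2/(a+b)$ is equivalent to $x/a=y/b$. Hence the condition is that $p_i$ be affine in $c_i$.

(b) Likewise $\End(\Sym^2F)$ is the sum of the image of $\End F\otimes1$ and $V_{2\vartheta}$. So $A^2=0$ if and only if $\Psi$ and some $q$ have the same compression to $V'\otimes\Sym^2F$. Put $z_i=p_i^2-q_i$. By \eqref{E:diag}, the conditions are
\begin{equation}\label{E:z}
 \frac{z_i}{d+1}+\frac{z_j}{d-1}=\frac{(p_i-p_j)^2}{d}\qquad(i\ne j,\ d=c_i-c_j),
\end{equation}
together with $z_i=0$ whenever two boxes can be added in the row of box $i$. The latter applies when $i=0$, and when the $i$-th nonzero label is at least $2$.

Normalize $p_0=0$. Then $z_j=p_j^2\bigl(1-1/(c_0-c_j)\bigr)$ for $j\ge1$. Suppose that the $h$-th nonzero label is at least $2$. Then $z_h=p_h=0$, and \eqref{E:z} also gives $z_j=p_j^2\bigl(1-1/(c_h-c_j)\bigr)$ for $j\neq0,h$. So all $p_j$ vanish, and $A=0$.

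We may therefore assume that all nonzero labels equal $1$. Put $x_j=p_j/(c_0-c_j)$. The remaining equations \eqref{E:z} become
\[
 \frac{x_i^2}{d+1}-2x_ix_j-\frac{x_j^2}{d-1}=0\qquad(1\le i<j\le s,\ d=c_i-c_j).
\]
They have a nonzero solution if $s=1$ or $s=2$. In any nonzero solution all $x_j$ are nonzero, and $x_i/x_j$ is a root of $t^2-2(d+1)t-\frac{d+1}{d-1}$. For $d\ge2$ the two roots satisfy
\[
 2d+2<t_+(d)<2d+3,\qquad -1<t_-(d)<0,
\]
and $|t_-(d)|$ decreases with $d$. If $s\ge3$, the identity $(x_1/x_2)(x_2/x_3)=x_1/x_3$ gives $t_\pm(d_1)t_\pm(d_2)=t_\pm(d_1+d_2)$ for some choice of signs. Two positive roots have a product larger than $t_+(d_1+d_2)$. Two negative roots have a product in $(0,1)$. Roots of opposite signs have a negative product of absolute value greater than $|t_-(d_1+d_2)|$. Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:III}]
We have $\fl=\fsl_k\times\fso_r$ with $r=2(n-k)+1$, and $V=V'\otimes V''$. The only admissible weight is $\omega_1$, and $V_\mu=\fsl_k\otimes\bC^r$. By \eqref{E:prv}, $\bC^r$ occurs in $\End V''$ once if the label at $\alpha_n$ is positive, and not at all otherwise. This gives the statement on $H^1$.

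Let $\tau:\bC^r\to\End V''$ be the embedding and $A''$ its highest weight vector. Then $A=A'\otimes A''$, and \eqref{E:serre} reads
\begin{equation}\label{E:two}
 A'^2\otimes(\ad A'')^2f_{\alpha_{k+1}}=0,\qquad
 (\ad A')^2f_{\alpha_{k-1}}\otimes A''^2=0 .
\end{equation}
The operators $\tau(v)$ neither all commute nor all anticommute. Indeed, their span is spanned by nilpotent conjugates of $A''$, so in either case their common kernel would be a nonzero proper submodule of $V''$. Since $\bigwedge^2\bC^r$ is irreducible, it follows that $(\ad A'')^2f_{\alpha_{k+1}}\neq0$. The first relation is thus $A'^2=0$.

If $A''^2=0$, then $\tau(v)^2=c\,(v,v)$ for a constant $c$, which is nonzero by the previous paragraph. So $V''$ is an equivariant Clifford module, and hence the tensor product of the spin module with another $\fso_r$-module. Being irreducible, it is the spin module. Conversely, $A''^2=0$ on the spin module.

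If $\lambda''=\omega_n$, then \eqref{E:two} reduces to $A'^2=0$, and Lemma \ref{L:gl}(b) applies. Otherwise Lemma \ref{L:gl}(a) shows that \eqref{E:two} is solvable exactly when $e_\vartheta\ne0$ and $e_\vartheta^2=0$ on $V'$. This means that $\lambda'$ is fundamental.
\end{proof}

\subsection{Adjoint and coadjoint varieties}
\begin{lemma}\label{L:sq}
Let $X\neq(F_4,\alpha_4)$ be of class \emph{(IV)}. If $(\omega_\alpha,A)$ is a Serre pair, then $A^2=0$.
\end{lemma}

\begin{proof}
In the classical types, $\alpha_1$ spans a factor $\fsl_2$ of $\fl$ on which $\mu$ has label $2$. So $A=e\otimes A''$, and the relation at $\alpha_1$ is $-2e\otimes A''^2=0$.

In the other cases $\fl$ is $\fsl_6$, $\fso_{12}$, $\mathfrak e_7$ or $\mathfrak{sp}_6$. The root $\beta$ adjacent to $\alpha$ is cominuscule for $\fl$, and $\mu=2\omega_\beta$. Let $\fl=\fl_{-1}\oplus\fl_0\oplus\fl_1$ be the grading defined by $\beta$. The operator $A$ commutes with $\fl_1$ and $[\fl_0,\fl_0]$, and $[\fl_0,A]\subset\bC A$. Since $f_\beta$ generates $\fl_{-1}$ under $[\fl_0,\fl_0]$, the Serre relation gives $(\ad A)^2\fl=0$.

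Let $x_i$ be an orthonormal basis of $\fl$. The Casimir operator $\sum x_i^2$ is scalar on $V$, so
\[
 0=(\ad A)^2\sum_i x_i^2=2\sum_i[x_i,A]^2=2(\mu,\mu)A^2 .
\]
The last equality holds because $\sum x_iv\otimes x_iv=(\mu,\mu)\,v\otimes v$ for a highest weight vector $v$ of weight $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:IV}]
(a) For $\nu=\omega_\alpha$, the weight $\mu$ is the restriction of $-2\alpha$ to $\fl$. In types $C$, $D$ and $E$ the restriction of $-\alpha$ is minuscule on each factor, so the weights of $V_{2\mu}$ pair with coroots to give at most $4$. In type $B$ the bound is $8$. Under our assumption on the labels, Lemma \ref{L:domain} gives $A^2\neq0$ for every nonzero highest weight vector $A$ of weight $\mu$. By Lemma \ref{L:sq} there is no Serre pair with $\nu=\omega_\alpha$.

In type $B$ we must also consider $\nu=\omega_1$. Here $A=e\otimes A''$, and the first relation of \eqref{E:two} gives $e^2=0$, as in Section \ref{S:III}. Since $A\ne0$, the label at $\alpha_1$ would be $1$, which is excluded. So $E$ is rigid.

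If no label vanishes, then for $\nu=\omega_\alpha$ formula \eqref{E:prv} shows that $V_\mu$ has multiplicity $\dim V_\mu[0]>0$ in $\End V$. Hence $H^1(X,\End E)\ne0$.

(b) In both cases the Lie algebra of $M$ meets $\fl$ in $\mathfrak{gl}_3$.

On $(F_4,\alpha_1)$ we have $\fl=\mathfrak{sp}_6$, and $\nu=\omega_1,\omega_4$ give $\mu=(2,2,2),(2,1,1)$. By the Cartan--Helgason theorem, a module has a $\mathfrak{gl}_3$-fixed vector exactly when all coordinates of its highest weight are even. So by \eqref{E:prv} the first $V_\mu$ occurs in $\End V$ and the second does not. Since $3\beta=(0,0,6)$ is not a weight of $V_{(4,4,4)}$, Lemmas \ref{L:domain} and \ref{L:sq} exclude a Serre pair.

On $(F_4,\alpha_4)$ we have $\fl=\fso_7$, $\beta=\varepsilon_3$ and $V_\mu=\bigwedge^3\bC^7\simeq\bigwedge^4\bC^7$. Its space of $\mathfrak{gl}_3$-fixed vectors is a line, so by \eqref{E:prv} it occurs once in $\End V$. For suitably scaled root vectors, the Pfaffian
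\[
 A=e_{\varepsilon_1}e_{\varepsilon_2+\varepsilon_3}-e_{\varepsilon_2}e_{\varepsilon_1+\varepsilon_3}+e_{\varepsilon_3}e_{\varepsilon_1+\varepsilon_2}
\]
is central in $U(\fn)$. It is nonzero on the spin module, hence on $V$ by Lemma \ref{L:mono}. Up to scale it is therefore the only candidate. Modulo $U(\fn)$, the element $[f_\beta,A]$ is a nonzero multiple of $e_\vartheta[e_\beta,f_\beta]$. Thus $[A,[f_\beta,A]]$ is a nonzero multiple of $e_\vartheta A$. This is nonzero on $V$ by Lemma \ref{L:domain}, because $3\beta$ is not a weight of $V_{(2,2,1)}$. Again there is no Serre pair.
\end{proof}

\end{document}
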